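\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\att}{\rightsquigarrow}

\title[The entropy dichotomy for star flows]{A short proof of the entropy dichotomy for singular star flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pacifico, Yang and Yang proved that a non-trivial chain recurrent class of a $C^1$ generic star flow is isolated and contains a periodic orbit if its entropy is positive. Otherwise it is sectional hyperbolic, up to time reversal, and its ergodic measures are point masses at singularities. We give a short proof of this theorem. Hyperbolic times are found by looking at the closest approach of a periodic orbit to the singularities, and a single argument then gives both halves of the dichotomy.
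\end{abstract}

\maketitle

\section{Introduction}

The star condition arose in the work of Liao and Ma\~n\'e on the stability conjecture. It asks that no small perturbation produce a local bifurcation.

\begin{definition}
A $C^1$ vector field $X$ on a closed manifold $M$ is a \emph{star vector field} if every vector field $C^1$ close to $X$ has only hyperbolic singularities and hyperbolic periodic orbits.
\end{definition}

Without singularities, this condition implies Axiom A and the absence of cycles \cite{GW}. The Lorenz attractor shows that uniform hyperbolicity can fail when singularities are present. One may still ask whether the recurrent dynamics splits into finitely many pieces, in the following sense.

\begin{definition}
Let $\phi_t$ be the flow of $X$. Write $x\att y$ if for every $\varepsilon>0$ there are points $x=x_0,\dots,x_n=y$, $n\ge1$, and times $t_i\ge1$ with $d(\phi_{t_i}(x_i),x_{i+1})<\varepsilon$. The \emph{chain recurrent classes} are the equivalence classes of the relation $x\att y\att x$ on $\{x:x\att x\}$. A class is \emph{non-trivial} if it is not a single singularity or periodic orbit. It is \emph{isolated} if it has a neighborhood that meets no other class.
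\end{definition}

Zhu, Gan and Wen \cite{ZGW} conjectured that a generic star flow has finitely many classes. The linearized flow over a class was described by Shi, Gan and Wen \cite{SGW}. Building on their work, Bonatti and da Luz \cite{BD} treated classes whose singularities have different indices; see also \cite{CDYZ}. Pacifico, Yang and Yang then reduced the conjecture to classes of zero entropy.

\begin{main}[\cite{PYY}]\label{main}
There is a residual set $\mathcal R$ of $C^1$ star vector fields such that the following holds for each $X\in\mathcal R$ and each non-trivial chain recurrent class $C$ of $X$.
\begin{enumerate}
\item If $h_{top}(X|_C)>0$, then $C$ contains a periodic orbit and is isolated.
\item If $h_{top}(X|_C)=0$, then $C$ is sectional hyperbolic for $X$ or $-X$, it contains no periodic orbit, and each ergodic measure on $C$ is the point mass at a singularity.
\end{enumerate}
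\end{main}

This theorem underlies their later work on equilibrium states \cite{PYY25}. Our purpose is to give it a simpler proof.

The difficulty is that invariant manifolds shrink with the flow speed, so a periodic orbit close to $C$ is not obviously connected to $C$. In \cite{PYY}, hyperbolic times are produced by the Pliss lemma and located by studying limits of empirical measures and their ergodic components. Two further arguments give a periodic orbit in $C$. One is a perturbation for singularities of different indices, and the other uses the entropy theory of \cite{PYY21}. Invariant measures are treated by Pesin theory and Liao's shadowing lemma.

We replace these steps by two observations. First, the loss of expansion along an orbit is controlled by the distance to the Lorenz-like singularities (Lemma~\ref{l.weight}). A hyperbolic time can therefore be written down: it occurs shortly before the point of the periodic orbit where this distance is smallest (Proposition~\ref{p.to}). Second, the argument for isolation can be applied to periodic orbits that approximate the \emph{whole} class, and it then proves the rest of the theorem as well.

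We quote the description of the linearized flow from \cite{BD,CDYZ}, where \cite{PYY} quotes it from \cite{SGW}. We keep from \cite{PYY} the plan of connecting nearby periodic orbits to $C$ as they enter a neighborhood of a singularity, and the use of the connecting lemma in Proposition~\ref{p.from}. Other borrowed arguments are credited where they appear.

\subsubsection*{Organization of the paper}
Section~\ref{s.pre} states the results that we quote. Section~\ref{s.sing} studies orbits near the singularities and derives a criterion for chain attainability. Theorem~\ref{main} is proved in Section~\ref{s.proof}.

\section{Preliminaries}\label{s.pre}

Write $\Phi_t=D\phi_t$ and $L=\sup\|\nabla X\|$, so that $\|\Phi_t\|\le e^{L|t|}$. The relation $\att$ is closed and transitive. We also use it between sets that each lie in a single class, such as periodic orbits and the limit sets $\alpha(x)$, $\omega(x)$. One always has $\alpha(x)\att\omega(x)$.

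\subsection{Scaled and extended linear Poincar\'e flows}

For a unit vector $v\in TM$ let $N_v=v^\perp$. The \emph{extended linear Poincar\'e flow} $\psi_t$ acts on $N_v$ as $\Phi_t$ followed by orthogonal projection to $(\Phi_tv)^\perp$. It is a continuous cocycle over the compact unit tangent bundle \cite{LGW}. For a regular point $x$ we take $v=X(x)/|X(x)|$ and write $N_x=N_v$. The \emph{scaled linear Poincar\'e flow} on $N_x$ is
\[
\psi_t^*=\frac{|X(x)|}{|X(\phi_tx)|}\,\psi_t .
\]
Given $T>0$, let $P_x$ be the holonomy of the flow along $\phi_{[0,T]}(x)$ between the normal sections at $x$ and at $\phi_Tx$. Through the exponential map, we regard it as a local map from $N_x$ to $N_{\phi_Tx}$ with $P_x(0)=0$. The following estimate of Liao holds for every $C^1$ vector field.

\begin{lemma}[{\cite[Lemmas 2.2 and 2.3]{GY}}]\label{l.poincare}
Given $T,\varepsilon>0$ there is $b>0$ such that, for every regular point $x$, the map $P_x$ is defined on the ball of radius $b|X(x)|$ in $N_x$ and satisfies $\|DP_x-\psi_T|_{N_x}\|<\varepsilon$ there.
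\end{lemma}

\subsection{Generic properties}

\begin{lemma}\label{l.generic}
A $C^1$ generic vector field has the following properties.
\begin{itemize}
\item[(G1)] Every non-trivial class is a Hausdorff limit of periodic orbits.
\item[(G2)] A class containing a periodic orbit $\gamma$ is the closure of the set of transverse intersections of $W^u(\gamma)$ and $W^s(\gamma)$.
\item[(G3)] Let $\gamma$ be a periodic orbit and $\sigma$ a singularity with $\dim W^u(\gamma)+\dim W^s(\sigma)>\dim M$. Then every regular point $w\in\overline{W^u(\gamma)}\cap W^s(\sigma)$ is a limit of points of $W^u(\gamma)\cap W^s(\sigma)$, in the topology of the manifold $W^s(\sigma)$.
\end{itemize}
\end{lemma}

Properties (G1) and (G2) are due to Crovisier \cite{C} and to Bonatti and Crovisier \cite{BC}; see \cite[Section 3]{GY} for flows. Property (G3) is a standard application of Hayashi's connecting lemma (compare \cite[Proposition 4.9]{PYY21}). We include the argument, using the lemma in the following form \cite{WX}.

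\emph{Let $z$ be regular and non-periodic, and let $\mathcal U$ be a $C^1$ neighborhood of $X$. There is $\tau>0$ such that, for each neighborhood $\Delta$ of $\phi_{[-\tau,0]}(z)$, some neighborhood $\Delta'$ of $z$ has this property. If $p,q\notin\Delta$, and the forward orbit of $p$ and the backward orbit of $q$ meet $\Delta'$, then $q$ is on the forward orbit of $p$ for some $Y\in\mathcal U$ equal to $X$ outside $\Delta$.}

\begin{proof}[Proof of (G3)]
By second countability, it suffices to treat one hyperbolic continuation $(\gamma_Y,\sigma_Y)$ over a small open set of vector fields. Fix a small open ball around the singularity, and let $D_Y\subset W^s(\sigma_Y)$ consist of the points whose forward orbit stays in this ball. The compact set
\[
I(Y)=\{\sigma_Y\}\cup\overline{W^u(\gamma_Y)\pitchfork D_Y}
\]
is lower semicontinuous in $Y$, so it is continuous at a generic $X$. Replacing $w$ by a forward iterate, we may assume $w\in D_X$. It suffices to show $w\in I(X)$.

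If $w\notin W^u(\gamma)$, apply the connecting lemma with $z=\phi_{-1}w$, $q=w$ and a suitable $p\in W^u_{loc}(\gamma)$. Take $\Delta$ away from $W^u_{loc}(\gamma)$ and from the closure of the forward orbit of $w$. Thus in all cases $w\in W^u(\gamma_Y)\cap D_Y$ for some $Y$ arbitrarily close to $X$. By the assumption on dimensions, a further small perturbation makes the intersection at $w$ transverse. Then $w\in I(Y)$, and continuity gives $w\in I(X)$.
\end{proof}

\subsection{Chain recurrent classes of generic star flows}

A compact invariant set is \emph{sectional hyperbolic} if it has a dominated splitting $E^s\oplus F^{cu}$ for $\Phi_t$ such that $E^s$ is uniformly contracted, and volume is expanded at a uniform exponential rate in every subspace of $F^{cu}$ of dimension at least two.

\begin{theorem}[\cite{SGW,BD,CDYZ}]\label{t.structure}
Let $C$ be a non-trivial class of a generic star vector field, and let $S=C\cap\Sing(X)$. There are constants $\kappa,\eta>0$ and a compact neighborhood $U$ of $C$, with $U\cap\Sing(X)=S$, whose maximal invariant set $\Lambda$ has the following properties.
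\begin{itemize}
\item[(H1)] Over $\Lambda\setminus S$ there is a $\psi_t$-invariant splitting $N=N^s\oplus N^u$, with constant positive dimensions, such that for $t\ge0$
\[
\|\psi_t|_{N^s_x}\|\,\|\psi_{-t}|_{N^u_{\phi_tx}}\|\le\kappa e^{-\eta t}.
\]
\item[(H2)] The set $S$ is the maximal invariant set of a compact neighborhood $V$ of $S$ such that, whenever $t\ge0$ and $x,\phi_tx\in\Lambda\setminus V$, each of the two norms in \textup{(H1)} is at most $\kappa e^{-\eta t}$.
\item[(H3)] Each $\sigma\in S$ has an invariant splitting $E^{ss}\oplus E^c\oplus E^{uu}$ with dimensions $\dim N^s$, $1$, $\dim N^u$. The largest exponent $\lambda^{ss}$ on $E^{ss}$, the exponent $\lambda^c$ on $E^c$ and the smallest exponent $\lambda^{uu}$ on $E^{uu}$ satisfy
\[
0<|\lambda^c|<\min\{-\lambda^{ss},\lambda^{uu}\}.
\]
If $\lambda^c<0$ then $W^{ss}(\sigma)\cap\Lambda=\{\sigma\}$. If $\lambda^c>0$ then $W^{uu}(\sigma)\cap\Lambda=\{\sigma\}$.
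\item[(H4)] If $\lambda^c$ has the same sign at all points of $S$, then $C$ is sectional hyperbolic for $X$ or $-X$.
\end{itemize}
\end{theorem}

Items (H1)--(H3) are the multi-singular hyperbolicity of \cite{BD}, as formulated in \cite[Section 1]{CDYZ}. It passes from $C$ to $\Lambda$ by \cite[Theorem B]{CDYZ}. The last assertions of (H3) are \cite[Remark 1(3)]{CDYZ}, and (H4) is \cite[Theorem C]{CDYZ}. These apply because both invariant manifolds of each $\sigma\in S$ meet $C\setminus\{\sigma\}$. The dimensions in (H1) are positive by (G1), since a star flow has finitely many sinks and sources \cite{Liao}.

Let $\mathcal R$ be a residual set of star vector fields such that Lemma~\ref{l.generic} and Theorem~\ref{t.structure} hold for both $X$ and $-X$. From now on we fix $X\in\mathcal R$, a non-trivial class $C$, and the set $\Lambda$.

Let $S^+$ be the set of $\sigma\in S$ with $\lambda^c<0$ (the \emph{Lorenz-like} singularities), and let $S^-=S\setminus S^+$. Reversing time exchanges $S^+$ with $S^-$ and $N^s$ with $N^u$. We write $E^{cu}=E^c\oplus E^{uu}$ and $E^{cs}=E^{ss}\oplus E^c$.

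Let $\widehat\Lambda$ be the closure of $\{X(x)/|X(x)|:x\in\Lambda\setminus S\}$. Being dominated, $N^s\oplus N^u$ extends continuously to $\widehat\Lambda$, and over each orbit it is the only dominated splitting with these dimensions \cite[Appendix B]{BDV}.

\section{Orbits near the singularities}\label{s.sing}

We first describe how orbits of $\Lambda$ arrive at a singularity. We then estimate the hyperbolicity that they lose there. The outcome is Lemma~\ref{l.link}, which will provide every connection in Section~\ref{s.proof}.

\subsection{Incoming points}

At each $\sigma\in S$, choose a chart centered at $\sigma$ in which $A=DX(\sigma)$ is in real Jordan form with very small nilpotent part. We take the metric to be Euclidean in these charts; this only changes the constants in Theorem~\ref{t.structure}. Then $E^{ss},E^c,E^{uu}$ are orthogonal, and along orbits
\[
\frac{d^2}{dt^2}|x|^2=2|Ax|^2+2\langle x,A^2x\rangle+o(|x|^2).
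\]
If the nilpotent part were zero, the quadratic form on the right would be $|(A+A^{\mathsf T})x|^2$, which is positive definite. Hence $|x|^2$ is \emph{convex along orbits} in a small closed ball $B$ around $\sigma$. We take $B$ so small that its only full orbit is $\sigma$, and that the points whose forward orbit stays in $B$ form a local stable manifold $W^s_{loc}(\sigma)$.

Let $\sigma\in S^+$. We call $x\in(\Lambda\cap B)\setminus\{\sigma\}$ \emph{incoming} if $\langle X(x),x\rangle\le0$. By convexity, an orbit segment in $B$ that ends at an incoming point consists of incoming points. For the same reason, all regular points of $\Lambda\cap W^s_{loc}(\sigma)$ are incoming.

The next lemma is essentially contained in \cite{LGW}.

\begin{lemma}\label{l.local}
Let $\sigma\in S^+$, and let $B$ be small enough.
\begin{itemize}
\item[(a)] If $x_n\in\Lambda\setminus\{\sigma\}$ tends to $\sigma$, then every limit of $x_n/|x_n|$ lies in $E^{cu}$.
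\item[(b)] If $v\in\widehat\Lambda\cap T_\sigma M$, then $v\in E^{cu}$, $N^s_v=E^{ss}$ and $N^u_v=E^{cu}\cap v^\perp$.
\item[(c)] The $E^c$-component $x^c$ of an incoming point $x$ is non-zero. Thus $e(x)=x^c/|x^c|$ is locally constant on the set of incoming points.
\item[(d)] If $x_n\to\sigma$, $\tau_n\to\infty$, and $\phi_{[0,\tau_n]}(x_n)$ consists of incoming points, then $x_n/|x_n|-e(x_n)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise a subsequence lies in a cone $|x^{ss}|\ge a|x^{cu}|$ with $a>0$. Fix $\lambda\in(\lambda^{ss},\lambda^c)$ close to $\lambda^c$. In a small ball $B'$ this cone is backward invariant, and $\frac d{dt}|x^{ss}|\le\lambda|x^{ss}|$ on it. So the backward orbit of $x_n$ reaches $\partial B'$ inside the cone, after a time that tends to infinity. A limit of these exit points belongs to $\Lambda\setminus\{\sigma\}$, and its forward orbit is $O(e^{\lambda t})$. It therefore lies in $W^{ss}(\sigma)$, contrary to (H3).

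(b) Since $X(x)=Ax+o(|x|)$, part (a) gives $v\in E^{cu}$. The splitting $N_v=E^{ss}\oplus(E^{cu}\cap v^\perp)$ is invariant along the orbit of $v$. It is dominated, since $\psi_t=\Phi_t$ on the first summand and $\|\psi_{-t}\|\le\|\Phi_{-t}|_{E^{cu}}\|$ on the second. By uniqueness it equals $N^s_v\oplus N^u_v$.

(c) Suppose that incoming points with $x^c=0$ accumulate on $\sigma$. Then (a) gives a unit vector $v\in E^{uu}$ with $\langle Av,v\rangle\le0$, which is impossible in our chart.

(d) Suppose that $x_n/|x_n|\to v$ along a subsequence. Then $\phi_t(x_n)/|x_n|\to e^{tA}v$, so $|e^{tA}v|\le1$ for all $t\ge0$. Together with (a), this gives $v\in E^c$. Hence $e(x_n)\to v$.
\end{proof}

In particular,
\begin{equation}\label{e.ray}
\lim_{t\to+\infty}\frac{\phi_tw}{|\phi_tw|}=e(w)
\qquad\text{for every regular } w\in\Lambda\cap W^s_{loc}(\sigma).
\end{equation}

\subsection{Hyperbolicity and the distance to the singularities}

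Put $\rho_\pm(x)=d(x,S^\pm)$, with $\rho_\pm\equiv1$ if $S^\pm$ is empty. The ratios in the next lemma are a variant, for $\psi^*_t$, of the reparametrizing cocycles of \cite{BD}.

\begin{lemma}\label{l.weight}
For every sufficiently large $T$ and every $x\in\Lambda\setminus S$,
\[
\|\psi^*_{-T}|_{N^u_x}\|\le\frac1{16}\Big(\frac{\rho_+(x)}{\rho_+(\phi_{-T}x)}\Big)^2,
\qquad
\|\psi^*_{T}|_{N^s_x}\|\le\frac1{16}\Big(\frac{\rho_-(x)}{\rho_-(\phi_{T}x)}\Big)^2 .
\]
\end{lemma}

\begin{proof}
By symmetry, it suffices to show that
\[
a_t(x)=\|\psi^*_{-t}|_{N^u_x}\|\,\Big(\frac{\rho_+(\phi_{-t}x)}{\rho_+(x)}\Big)^2
\]
tends to zero uniformly as $t\to+\infty$. Note that $a_{s+t}(x)\le a_s(x)\,a_t(\phi_{-s}x)$ and $a_t\le e^{4Lt}$.

Fix $t$, and let $x$ tend to some $\sigma\in S$ with $X(x)/|X(x)|\to v$. Then
\[
\frac{|X(\phi_{-t}x)|}{|X(x)|}\to|\Phi_{-t}v|,
\qquad
\|\psi^*_{-t}|_{N^u_x}\|\to\frac{\|\psi_{-t}|_{N^u_v}\|}{|\Phi_{-t}v|}.
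\]
If $\sigma\in S^-$, the ratio of the values of $\rho_+$ tends to $1$. Lemma~\ref{l.local}(b) for $-X$ gives $v\in E^{cs}$ and $N^u_v=E^{uu}$, so
\[
\limsup a_t(x)\le\|\Phi_{-t}|_{E^{uu}}\|\,\|\Phi_t|_{E^{cs}}\|.
\]
If $\sigma\in S^+$, then $\rho_+$ is comparable to $|X|$ near $\sigma$. So, with a constant $\kappa'$ independent of $t$,
\[
\limsup a_t(x)\le\kappa'\,\|\psi_{-t}|_{N^u_v}\|\,|\Phi_{-t}v|
\le\kappa'\,\|{\wedge^2}(\Phi_{-t}|_{E^{cu}})\|.
\]
The last inequality holds because $|\psi_{-t}u|\,|\Phi_{-t}v|$ is the area spanned by $\Phi_{-t}u$ and $\Phi_{-t}v$, and both $v$ and $N^u_v$ lie in $E^{cu}$.

The two bounds have exponential rates $\lambda^c-\lambda^{uu}$ and $-\lambda^c-\lambda^{uu}$, which are negative by (H3). Hence there are $t_0>0$ and a neighborhood $V'$ of $S$ such that $a_{t_0}\le1/2$ at the regular points of $\Lambda\cap V'$.

Since $S$ is the maximal invariant set of $V$, an orbit segment in $V$ lies in $V'$ except for a bounded time at each end. So $a_t$ decays at a uniform exponential rate on segments contained in $V$. By (H2), it also does so on segments with both endpoints outside $V$, because $|X|$ and $\rho_+$ are bounded away from zero on $\Lambda\setminus V$. Finally, cut any segment not contained in $V$ at the infimum and the supremum of its times outside $V$. The first estimate applies to the two outer pieces, and the second applies by continuity to the middle piece.
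\end{proof}

We fix a large $T$ for which Lemma~\ref{l.weight} holds and $\kappa e^{-\eta T}\le1/4$.

\subsection{Slow points and chain attainability}

\begin{definition}
Let $0<c\le1$. A point $x\in\Lambda\setminus S$ is \emph{backward $c$-slow} if
\[
\rho_+(\phi_{-t}x)\ge c\,2^{-t/T}\rho_+(x)\qquad\text{for all }t\ge0.
\]
It is \emph{forward $c$-slow} if $\rho_-(\phi_tx)\ge c\,2^{-t/T}\rho_-(x)$ for all $t\ge0$. We omit $c$ when its value does not matter.
\end{definition}

Points whose backward orbits keep a given positive distance from $S^+$ are backward $c$-slow for a common $c$. The same holds for forward orbits and $S^-$.

Slow points are our hyperbolic times. The next lemma is a form of Liao's local product structure. We prove it by the rescaling argument of \cite{G}; see also \cite{GY,WW}.

\begin{lemma}\label{l.link}
For every $c\in(0,1]$ there is $\delta>0$ with the following property. If $x$ is backward $c$-slow, $y$ is forward $c$-slow and $d(x,y)<\delta|X(x)|$, then $\alpha(x)\att\omega(y)$.
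\end{lemma}

\begin{proof}
On $N^s\oplus N^u$ we use the norm $\max\{|v^s|,|v^u|\}$, which is uniformly equivalent to the Riemannian one. Put
\[
\begin{aligned}
p_k&=\phi_{kT}(x), & m_k&=\big(2\|\psi_{-T}|_{N^u_{\phi_Tp_k}}\|\big)^{-1} &&\text{for }k<0,\\
p_k&=\phi_{kT}(y), & m_k&=2\|\psi_T|_{N^s_{p_k}}\| &&\text{for }k\ge0.
\end{aligned}
\]
The numbers $m_k$ are at least $e^{-LT}/2$. Let $A_k=m_k^{-1}\psi_T|_{N_{p_k}}$. By (H1) and the choice of $T$,
\[
\|A_k|_{N^s}\|\le\tfrac12,\qquad\|A_k^{-1}|_{N^u}\|\le\tfrac12 .
\]
Define $r_k$, $k\in\mathbb Z$, by $r_0=|X(x)|$ and $r_{k+1}=m_kr_k$. For small $\delta$ we have $r_0\le2|X(y)|$. Multiply the inequalities of Lemma~\ref{l.weight} along each half-orbit. The distances telescope, and slowness gives
\begin{equation}\label{e.radii}
\frac{r_k}{|X(p_k)|}\le2\cdot\Big(\frac2{16}\Big)^{|k|}\big(c^{-1}2^{|k|}\big)^2=2c^{-2}\,2^{-|k|}.
\end{equation}
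Let $f_k(v)=P_{p_k}(r_kv)/r_{k+1}$. By \eqref{e.radii} and Lemma~\ref{l.poincare}, all the $f_k$ are defined on balls of a common radius $\beta$, and $\|Df_k-A_k\|$ tends to zero uniformly with $\beta$.

The maps $f_{-1}$ and $A_{-1}$ take values in $N_x$, whereas $p_0=y$. To correct this, compose $f_{-1}$ with $v\mapsto H(r_0v)/r_0$, where $H$ is the holonomy from the normal section at $x$ to the one at $y$. Since $X$ is Lipschitz, it varies by $O(\beta+\delta)r_0$ within distance $O(\beta+\delta)r_0$ of $x$. So, in a chart, $DH$ is $O(\beta+\delta)$-close to the identity, and $|H(0)|=O(\delta)r_0$. Compose $A_{-1}$ with a linear isometry $N_x\to N_y$ that respects the splittings. It can be taken close to the identity for small $\delta$, because the splitting is uniformly continuous on $\widehat\Lambda$.

We can now choose $\beta$, and then $\delta$, so that every $g_k=f_k-A_k$ is $\frac14$-Lipschitz on the ball of radius $\beta$ and satisfies $|g_k(0)|\le\beta/4$. On sequences $v_k\in N_{p_k}$ with $\sup|v_k|\le\beta$, consider the map $v\mapsto\bar v$ given by
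\[
\bar v^s_{k+1}=A_kv^s_k+g^s_k(v_k),\qquad
\bar v^u_k=A_k^{-1}\big(v^u_{k+1}-g^u_k(v_k)\big).
\]
It is $\frac34$-Lipschitz and moves $0$ by at most $\beta/4$, so it has a fixed point. This fixed point satisfies $f_k(v_k)=v_{k+1}$ for all $k$. Thus the points $z_k=\exp_{p_k}(r_kv_k)$ follow one another on a single orbit, at time intervals close to $T$. By \eqref{e.radii}, $d(z_k,p_k)\to0$ as $|k|\to\infty$. Hence $\alpha(z_0)$ meets $\alpha(x)$ and $\omega(z_0)$ meets $\omega(y)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s.proof}

Consider periodic orbits $\gamma_n$ that converge in the Hausdorff topology to a set $K\subset C$. They lie in $\Lambda$ for large $n$. There are three steps:
\begin{enumerate}
\item we give a condition under which $\gamma_n\att C$;
\item we give a condition under which $C\att\gamma_n$;
\item if $\gamma_n\not\subset C$, one of these relations fails, and we read off the theorem.
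\end{enumerate}

\subsection{Periodic orbits that approach $S^+$ lead to $C$}

\begin{proposition}\label{p.to}
If $K\cap S^+\ne\emptyset$, then $\gamma_n\att C$ for all large $n$.
\end{proposition}

\begin{proof}
The hypothesis is inherited by subsequences, so it suffices to prove the conclusion along a subsequence. Let $z_n$ minimize $\rho_+$ on $\gamma_n$. We may assume that $z_n\to\sigma\in S^+$, and that $\rho_+(x)=|x|$ on the ball $B$ around $\sigma$. By minimality, $z_n$ is incoming.

Let $t_n$ be maximal with $\phi_{[-t_n,0]}(z_n)\subset B$. This segment consists of incoming points, and $t_n\to\infty$. We may assume that $\phi_{-t_n}(z_n)$ converges to a point $w\in K\cap\partial B$. Then $w\in W^s_{loc}(\sigma)$, and $e=e(w)$ on the whole segment for large $n$.

Put
\[
\tau_n=\sqrt{t_n},\qquad x_n=\phi_{-\tau_n}(z_n).
\]
We claim that $x_n$ is backward $1$-slow for large $n$. For $0\le t\le t_n-\tau_n$ we have $\rho_+(\phi_{-t}x_n)\ge\rho_+(x_n)$, because the segment is incoming. For $t\ge t_n-\tau_n$, the minimality of $z_n$ gives
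\[
\rho_+(\phi_{-t}x_n)\ge\rho_+(z_n)\ge e^{-L\tau_n}\rho_+(x_n)\ge2^{-t/T}\rho_+(x_n),
\]
since $\tau_n/(t_n-\tau_n)\to0$. This proves the claim.

Any limit of $x_n$ has its full orbit in $B$, so $x_n\to\sigma$. Lemma~\ref{l.local}(d) then gives $x_n/|x_n|\to e(w)$. Choose $y_n$ on the forward orbit of $w$ with $|y_n|=|x_n|$. By \eqref{e.ray},
\[
d(x_n,y_n)=o(|x_n|)=o(|X(x_n)|).
\]
The forward orbits of the $y_n$ stay in $B$, away from $S^-$, so these points are forward $c$-slow for a common $c$. For large $n$, Lemma~\ref{l.link} gives $\gamma_n=\alpha(x_n)\att\omega(y_n)=\{\sigma\}$.
\end{proof}

\subsection{Reaching periodic orbits that avoid $S^-$}

\begin{proposition}\label{p.from}
Assume that $K\cap S^-=\emptyset$. If $K$ contains a backward slow point, or if $C$ contains a periodic orbit, then $C\att\gamma_n$ for all large $n$.
\end{proposition}

\begin{proof}
Since $K\cap S^-=\emptyset$, there is $c$ such that all points of $\gamma_n$ are forward $c$-slow for large $n$. If $x\in K$ is backward slow, apply Lemma~\ref{l.link} to $x$ and to points of $\gamma_n$ that tend to $x$. As $\alpha(x)\subset C$, this gives $C\att\gamma_n$.

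Now suppose that $K$ has no backward slow point and that $C$ contains a periodic orbit $\gamma$. Then $K$ meets $S^+$. As in the preceding proof, $K$ contains a regular point $w\in W^s_{loc}(\sigma)$ for some $\sigma\in S^+$. Moving $w$ forward, we may take it in the interior of $B$.

By (G2), $w\in\overline{W^u(\gamma)}$. By (H2) and (H3),
\[
\dim W^u(\gamma)+\dim W^s(\sigma)=(\dim N^u+1)+(\dim N^s+1)>\dim M.
\]
So (G3) gives points $x\in W^u(\gamma)\cap W^s_{loc}(\sigma)$ arbitrarily close to $w$. They belong to $C$, since $\gamma\att x\att\sigma$. By Lemma~\ref{l.local}(c), we can fix one with $e(x)=e(w)$.

The backward orbit of $x$ tends to $\gamma$, so it stays away from $S^+$. Along the forward orbit, $\rho_+$ decreases to zero. Hence $x'=\phi_tx$ is backward $1$-slow for all large $t$. Let $w'\in K$ be a point on the forward orbit of $w$ with $|w'|=|x'|$. By \eqref{e.ray}, we can fix $t$ so large that $d(x',w')<\delta|X(x')|$, where $\delta=\delta(c)$ is given by Lemma~\ref{l.link}. For large $n$, the same inequality holds with a point of $\gamma_n$ in place of $w'$. Therefore $\gamma\att\gamma_n$.
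\end{proof}

\subsection{Proof of the dichotomy}

The two propositions combine into one statement.

\medskip
\noindent\textbf{Claim.} \emph{Suppose that periodic orbits $\gamma_n\not\subset C$ converge to $K\subset C$. Then $C$ contains no periodic orbit. Moreover, after replacing $X$ by $-X$ if necessary, $K$ contains no point of $S^-$ and no backward slow point.}
\medskip

Indeed, for each $n$ one of the relations $C\att\gamma_n$ and $\gamma_n\att C$ fails. Passing to a subsequence and possibly reversing time, we may assume that the first always fails. Proposition~\ref{p.to} for $-X$ gives $K\cap S^-=\emptyset$, and Proposition~\ref{p.from} gives the rest.

\medskip
\noindent\textbf{Case 1: $C$ contains a periodic orbit.}
Since $C$ is non-trivial, (G2) shows that it contains a transverse homoclinic orbit, and hence a horseshoe. So $h_{top}(X|_C)>0$.

By the Claim and compactness of the Hausdorff topology, there is an open neighborhood $U'\subset U$ of $C$ such that every periodic orbit in $U'$ lies in $C$. Every singularity in $U'$ lies in $C$ as well. By (G1), the only class contained in $U'$ is $C$. Since $\att$ is closed, every class that meets a small enough neighborhood of $C$ is contained in $U'$. Thus $C$ is isolated. It is also the maximal invariant set of a small compact neighborhood, because an orbit whose two limit sets lie in $C$ belongs to $C$.

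\medskip
\noindent\textbf{Case 2: $C$ contains no periodic orbit.}
By (G1), the Claim applies with $K=C$. So, up to time reversal, $S^-=\emptyset$ and $C$ has no backward slow point. By (H4), $C$ is sectional hyperbolic for $X$ or $-X$.

Let $\mu$ be a $\phi_1$-invariant probability on $C$. On $C\setminus S$, the function $\log\rho_+$ changes by at most $L$ per unit time along orbits. Birkhoff's theorem, applied to $\log\rho_+\circ\phi_{-1}-\log\rho_+$, shows that
\[
\lim_{t\to+\infty}\frac1t\log\rho_+(\phi_{-t}x)
\]
exists for $\mu$-almost every $x\in C\setminus S$. By Poincar\'e recurrence the limit is zero, so almost every such $x$ is backward slow. Hence $\mu(C\setminus S)=0$. Since $S$ is finite, every ergodic measure on $C$ is the point mass at a singularity, and the variational principle gives $h_{top}(X|_C)=0$.

\medskip
Thus the entropy is positive exactly in Case 1, and both assertions of Theorem~\ref{main} follow. \qed

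\begin{thebibliography}{99}

\bibitem{BC} C. Bonatti and S. Crovisier, \emph{R\'ecurrence et g\'en\'ericit\'e}, Invent. Math. 158 (2004), 33--104.

\bibitem{BD} C. Bonatti and A. da Luz, \emph{Star flows and multisingular hyperbolicity}, J. Eur. Math. Soc. 23 (2021), 2649--2705.

\bibitem{BDV} C. Bonatti, L. J. D\'iaz and M. Viana, \emph{Dynamics beyond uniform hyperbolicity}, Springer, 2005.

\bibitem{C} S. Crovisier, \emph{Periodic orbits and chain-transitive sets of $C^1$-diffeomorphisms}, Publ. Math. Inst. Hautes \'Etudes Sci. 104 (2006), 87--141.

\bibitem{CDYZ} S. Crovisier, A. da Luz, D. Yang and J. Zhang, \emph{On the notions of singular domination and (multi-)singular hyperbolicity}, Sci. China Math. 63 (2020). Statements are numbered as in arXiv:2003.07099.

\bibitem{G} S. Gan, \emph{A generalized shadowing lemma}, Discrete Contin. Dyn. Syst. 8 (2002), 627--632.

\bibitem{GW} S. Gan and L. Wen, \emph{Nonsingular star flows satisfy Axiom A and the no-cycle condition}, Invent. Math. 164 (2006), 279--315.

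\bibitem{GY} S. Gan and D. Yang, \emph{Morse--Smale systems and horseshoes for three dimensional singular flows}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018). Statements are numbered as in arXiv:1302.0946.

\bibitem{LGW} M. Li, S. Gan and L. Wen, \emph{Robustly transitive singular sets via approach of an extended linear Poincar\'e flow}, Discrete Contin. Dyn. Syst. 13 (2005), 239--269.

\bibitem{Liao} S. Liao, \emph{On $(\eta,d)$-contractible orbits of vector fields}, Systems Sci. Math. Sci. 2 (1989), 193--227.

\bibitem{PYY21} M. J. Pacifico, F. Yang and J. Yang, \emph{Entropy theory for sectional hyperbolic flows}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 38 (2021); arXiv:1901.07436.

\bibitem{PYY} M. J. Pacifico, F. Yang and J. Yang, \emph{An entropy dichotomy for singular star flows}, arXiv:2101.09480.

\bibitem{PYY25} M. J. Pacifico, F. Yang and J. Yang, \emph{An ergodic spectral decomposition theorem for singular star flows}, arXiv:2506.19989.

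\bibitem{SGW} Y. Shi, S. Gan and L. Wen, \emph{On the singular-hyperbolicity of star flows}, J. Mod. Dyn. 8 (2014), 191--219.

\bibitem{WX} L. Wen and Z. Xia, \emph{$C^1$ connecting lemmas}, Trans. Amer. Math. Soc. 352 (2000), 5213--5230.

\bibitem{WW} X. Wen and L. Wen, \emph{A rescaled expansiveness for flows}, Trans. Amer. Math. Soc. 371 (2019); arXiv:1706.09702.

\bibitem{ZGW} S. Zhu, S. Gan and L. Wen, \emph{Indices of singularities of robustly transitive sets}, Discrete Contin. Dyn. Syst. 21 (2008), 945--957.

\end{thebibliography}

\end{document}
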